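\documentclass[preprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Infinitely many collisionless periodic orbits in the free-fall three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thousands of collisionless periodic orbits of three bodies released from rest have been found numerically, and infinitely many are expected to exist. We prove this for an open set of masses that has full measure among those in which each body has less than $6/7$ of the total mass. The orbits pass close to triple collision. Their scale-invariant periods converge to an explicit limit while their numbers of syzygies tend to infinity. For these masses, therefore, no generalized Kepler's third law can make the period proportional to the number of syzygies. The proof uses no numerical computation.
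\end{abstract}

\maketitle

\section{Introduction}

The free-fall problem asks how three gravitating bodies move when they are released from rest. Burrau \cite{Burrau} integrated an example in 1913. Szebehely and Peters \cite{SP} found a periodic orbit with a binary collision, and Standish \cite{Standish} found a collisionless one. Li and Liao \cite{LL} reported 234 collisionless periodic orbits for six mass ratios. They expected infinitely many, for arbitrary masses, and proposed a generalized Kepler's third law for the scale-invariant period $T^*=T|h|^{3/2}$, where $h$ is the energy. Hristov et al.\ \cite{HHDT} raised the number for equal masses to 12,409. They inferred that $T^*$ lies between two linear functions of the number of syzygies (collinear instants), and that only finitely many orbits lie below any bound on $T^*$.

The closest rigorous results concern the isosceles problem. Sim\'o and Mart\'{\i}nez \cite{SM}, Moeckel, Montgomery and Venturelli \cite{MMV}, and Chen \cite{Chen} constructed periodic free-fall orbits there, including infinite families. All of them have binary collisions. Moeckel \cite{Moeckel} and Moeckel and Montgomery \cite{MM15} constructed periodic orbits near triple collision in the planar problem, but with nonzero angular momentum, which excludes free fall. We know of no published proof that infinitely many collisionless periodic free-fall orbits exist, for any masses; see also \cite{Drop}.

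In this paper we give such a proof for an open set of mass ratios that fills more than 93\% of the mass simplex (Theorem~\ref{main}). The use of spiralling at Euler's configurations, and of connections between Euler and Lagrange rest points, comes from \cite{SM,Moeckel,MM15}. The main task is to pass from triple approach to triple expansion at zero angular momentum without a binary collision. Connections of this kind were studied numerically by Sim\'o and Sus\'{\i}n \cite{SS}. We obtain them from a linking argument and analytic continuation in the masses.

\section{Analytical approach to the periodic orbits}

\subsection{The flow near triple collision}

Put $G=1$ and $m_1+m_2+m_3=1$. Let $q_i$ be the side opposite body $i$, oriented so that $\sum q_i=0$. Write $r_i=|q_i|$ and $\mu_i=m_jm_k$. The Lagrangian is $\sum\mu_iL_i$, where
\begin{equation}\label{sides}
L_i=\tfrac12|\dot q_i|^2+\frac1{r_i},\qquad \ddot q_i=-\frac{q_i}{r_i^3}+m_iZ,\qquad Z=\sum_j\frac{q_j}{r_j^3}.
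\end{equation}
We fix zero angular momentum and reduce by rotations. Let $r^2=\sum\mu_ir_i^2$, let $s$ be the shape of the triangle, and put $U(s)=r\sum\mu_i/r_i$. With $dt=r^{3/2}d\tau$, McGehee's equations \cite{McGehee} are
\begin{equation}\label{mcg}
r'=vr,\quad v'=\tfrac12|w|^2+rh,\quad s'=w,\quad D_\tau w=\nabla U-\tfrac12vw,
\end{equation}
with $v^2+|w|^2=2U+2rh$.

We regularize binary collisions by Lema\^{\i}tre's fourfold branched cover $S$ of the shape sphere; see \cite{MM13}. One can identify $S$ with the unit sphere in $\mathbb R^3$ so that:
\begin{itemize}
\item the collinear shapes form the three coordinate circles, one for each middle body;
\item the collisions are the six points on the axes;
\item the equilateral shapes are the eight \emph{vertices} $(\pm1,\pm1,\pm1)/\sqrt3$.
\end{itemize}
The eight sign changes are symmetries. Let $p$ be the covector dual to $w$. After multiplication by $r_1r_2r_3/r^3$, the vector field is analytic in $(r,v,s,p)$ and in the masses. Over a collision point, $p$ ranges over a circle and $s$ has nonzero velocity. Time reversal is $R(r,v,s,p)=(r,-v,s,-p)$.

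The collision manifold $M=\{r=0\}$ has dimension four. On it, $v$ increases strictly except at rest points, and the sets $|v|\le c$ are compact. So every forward orbit converges to a rest point or has $v\to\infty$.

An orbit of $M$, together with a positive solution of $r'=vr$, is a motion of zero energy. On the zero energy level the Liouville form equals
\begin{equation}\label{alpha}
\sqrt r\,\alpha+d(2\sqrt r\,v),\qquad \alpha=p\cdot ds-2\,dv .
\end{equation}
By \eqref{mcg}, $\alpha$ annihilates the vector field. Hence $\sqrt r\,\alpha$ is invariant. Also $R^*\alpha=-\alpha$.

\subsection{The rest points}

Over each vertex $V$ there are two rest points $V_\pm$, with $v=\pm v_L$. Over each of the twelve Euler points $E$ there are two rest points $E_\pm$, with $\pm v=\sqrt{2U(E)}>v_L$. The \emph{type} of $E$ is its middle body.

The eigenvalues in $M$, in units of $|v|$, are classical \cite{SiegelMoser}. At $V_-$ they are $\lambda_i=\beta_i+\frac12$ and $-\beta_i$, where
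\[
\beta_{1,2}=\tfrac14\bigl(\sqrt{13\mp12\varepsilon}-1\bigr)\in(0,1),\qquad \varepsilon^2=1-3\textstyle\sum\mu_i .
\]
At $E_-$ they are $\frac14(1\pm\sqrt{25+16\nu})$ in the collinear directions and $\frac14(1\pm\sqrt{1-8\nu})$ in the normal ones. At $V_+$ and $E_+$ the signs are reversed. For type 2, with $r_3:r_1=d:(1-d)$,
\[
\nu=\frac{m_1(1+d^{-1}+d^{-2})+m_3\bigl(1+(1-d)^{-1}+(1-d)^{-2}\bigr)}{m_1+m_3+m_2\bigl(d^{-2}+(1-d)^{-2}\bigr)} .
\]
We say that type $a$ \emph{spirals} if $\nu_a>1/8$, and then put $\kappa_a=\frac14\sqrt{8\nu_a-1}$.

We may assume $d\ge\frac12$. The denominator above is the common value of $-\ddot q_i/q_i$ when $r_2=1$, and \eqref{sides} for $q_3$ shows that it is less than $d^{-3}$. Therefore
\begin{equation}\label{nu}
\nu_a>(1-m_a)(d+d^2+d^3)\ge\tfrac78(1-m_a).
\end{equation}
So all three types spiral when $\max m_i<6/7$.

Stable and unstable manifolds are taken in $M$ unless stated otherwise. We use two facts about them.

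(F1) The set $W^s(E_+)$ is a two-sided analytic hypersurface. The curve $W^u(E_+)$ is collinear, so it can meet only Euler points of the same type. These have the same $U$, so both branches have $v\to\infty$. Consequently, in $\{v>-v_L\}$, a limit of points of $W^s(E_+)$ lies in $W^s(E_+)$ or in some $W^s(V_+)$. This remains true when the masses vary.

(F2) The form $\alpha$ vanishes on the surfaces $W^s(V_+)$ and $W^u(V_-)$. Indeed, tangent vectors to $W^s(V_+)$ decay like $r^{-\lambda_1}$, with $\lambda_1>\frac12$, while $\sqrt r\,\alpha$ is invariant.

The section $\Sigma=M\cap\{v=0\}$ is the unit circle bundle of $S$, so $\Sigma\cong SO(3)$. It contains the analytic circles
\[
\ell_V^-=W^u(V_-)\cap\Sigma,\qquad \ell_V^+=W^s(V_+)\cap\Sigma=R\ell_V^- .
\]

\subsection{A criterion for periodic orbits}

\begin{lemma}\label{phase}
Let $E$ have spiralling type $a$. On the non-collinear part of $W^u(E_-)$ there is an analytic function $\vartheta_a$, defined modulo $\pi/\kappa_a$, with $\vartheta_a'=v$ and the following property. Let $D$ be a small compact disc in that part, transverse to the flow. There are orbit segments of energy $-1$, depending continuously on $P\in D$ and on $\sigma\ll0$, such that, uniformly as $\sigma\to-\infty$:
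\begin{enumerate}
\item the segment follows Euler's homothetic collapse from rest, then the orbit of $P$, and ends within $o(1)$ of $P$ with $\log r=\sigma+o(1)$;
\item initially $v$ and the collinear component of $p$ vanish, and the normal component of $p$ is a positive multiple of $\sin\kappa_a(\sigma-\vartheta_a(P))+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in the five-dimensional energy manifold. There the stable manifold of $E_-$ is a collinear surface containing the homothetic orbit. Let $B$ be the three-dimensional set, near the rest state of that orbit, on which $v$ and the collinear momentum vanish.

A collinear variation of shape satisfies $\delta''+\frac12v\delta'=c\,\delta$ with $c>0$. If $\delta'(0)=0$, then $|\delta|$ increases. Also $v'\ne0$ on $B$. Hence $B$ is transverse to the stable manifold.

It suffices to treat $P$ near $E_-$. By the inclination lemma, for large $T$ there are segments of duration $T$ from $B$ to points tending to $P$, continuous in $(P,T)$. Their distance from $E_-$ is $O(e^{-c_1\tau}+e^{-c_1(T-\tau)})$ for some $c_1>0$. With $v_E=\sqrt{2U(E)}$, integration of $r'=vr$ gives
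\[
\log r(T)=\sigma+o(1),\qquad \sigma:=-v_ET+c(P).
\]

Let $A$ be the pair of normal coordinates, which are odd under reflection. They satisfy $A'=NA$, with $N$ analytic in the state. We identify $\mathbb R^2$ with $\mathbb C$ so that $N(E_-)$ is multiplication by $n_0=v_E(\frac14+i\kappa_a)$. The difference $N-n_0$ is bounded by the two exponentials above, and conjugation by $e^{n_0\tau}$ preserves norms. Variation of constants therefore gives
\[
A(0)=e^{-v_ET/4}M_0\bigl(e^{-i\kappa_av_ET}\hat A(P)+o(1)\bigr).
\]
Here $M_0$ is a fixed invertible real matrix, and $\hat A(P)\neq0$ is the limit of $e^{n_0\tau}A(-\tau)$ along the backward orbit of $P$.

The limits defining $c(P)$ and $\hat A(P)$ converge exponentially, also for complex $P$, so they are analytic. Put $\vartheta_a=c(P)-\kappa_a^{-1}\arg\hat A(P)+c_0$ with a suitable constant $c_0$. This gives the second statement, and $\vartheta_a'=(v+v_E)-v_E=v$.
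\end{proof}

Let $E$ and $\bar E$ have different spiralling types $a$ and $b$. On $W^u(E_-)\cap W^s(\bar E_+)$, the function
\[
\Psi=\vartheta_a-\vartheta_b\circ R
\]
is constant along orbits. An analytic arc in the intersection of these two surfaces in $\Sigma$ is called \emph{good} if
\begin{itemize}
\item the surfaces cross along it, that is, one passes to the other side of the other;
\item its orbits have no binary collision;
\item $\Psi$ is not constant on it.
\end{itemize}

\begin{proposition}\label{criterion}
Suppose that a good arc exists and that $\kappa_a/\kappa_b$ is irrational. Then, for all nearby masses, there is a sequence of non-collinear collisionless periodic free-fall orbits. Along it, $\min r\to0$ at fixed energy, the number of syzygies per period tends to infinity, and $T^*\to\pi\bigl(U(E)+U(\bar E)\bigr)/\sqrt2$.
\end{proposition}

\begin{proof}
The group $\Gamma=(\pi/\kappa_a)\mathbb Z+(\pi/\kappa_b)\mathbb Z$ is dense. So a real branch of $\Psi$ takes a value $\Psi_0\in\Gamma$ at a point $P_0$ of the arc where its derivative is nonzero and the order of contact is locally constant. Take small discs $D\ni P_0$ in $W^u(E_-)\cap\Sigma$ and $\bar D\ni RP_0$ in $W^u(\bar E_-)\cap\Sigma$. In local coordinates, the map
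\begin{equation}\label{degree}
(P,\bar P)\longmapsto\bigl(P-R\bar P,\ \vartheta_a(P)-\vartheta_b(\bar P)-\Psi_0\bigr)\in\mathbb R^4
\end{equation}
has degree $\pm1$ on $D\times\bar D$. This persists for nearby masses, with $\Psi_0$ given by the same integer combination.

Whether or not the new ratio $\kappa_a/\kappa_b$ is rational, there are integers $j,k\to+\infty$ with $j\pi/\kappa_a-k\pi/\kappa_b\to\Psi_0$. Take the segments of Lemma~\ref{phase}, ended on $v=0$, with
\[
\sigma=\vartheta_a(P)-j\pi/\kappa_a+x,\qquad \bar\sigma=\vartheta_b(\bar P)-k\pi/\kappa_b+\bar x .
\]
We require that their endpoints correspond under $R$ and that both initial normal momenta vanish. These six equations converge uniformly to
\[
P=R\bar P,\quad \vartheta_a(P)-\vartheta_b(\bar P)-\Psi_0+x-\bar x=0,\quad \sin\kappa_ax=\sin\kappa_b\bar x=0 .
\]
For small $x,\bar x$ the limit system has degree $\pm1$ by \eqref{degree}. So there are solutions for all large $j,k$ in the sequence.

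The first segment followed by the reverse of the second is a motion that is at rest at two instants. By time reversal it is periodic in the inertial frame. It stays close to two homothetic orbits and to the collisionless orbit of $P_0$, so it has no collision. It has no other instant of rest, because $v'<0$ near the two that it has.

The rotation of $A$ produces at least $j+k-O(1)$ syzygies. The physical time spent near $r=0$ tends to zero. Finally, a homothetic collapse from rest at energy $-1$ lasts $\pi U/(2\sqrt2)$, which gives the limit of $T^*$.
\end{proof}

\section{Results}

Let $\mathcal S$ be the set of masses for which all three types spiral. By \eqref{nu}, it contains the region $\max m_i<6/7$, which is $46/49$ of the simplex.

\begin{theorem}\label{main}
There is an open subset of full measure in $\mathcal S$ on which the following holds. At every negative energy there are infinitely many distinct non-collinear collisionless periodic free-fall orbits. They can be chosen so that $\min r\to0$, the number of syzygies per period tends to infinity, and
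\[
T^*\longrightarrow\frac{\pi}{\sqrt2}\,(U_a+U_b),
\]
where $U_a$ and $U_b$ are the values of $U$ at Euler points of two different types.
\end{theorem}

The analytic function $(8\nu_a-1)/(8\nu_b-1)$ equals 1 at equal masses. It is not constant, since $\nu_2\to0$ as $m_1=m_3\to0$, while $\nu_1$ obeys \eqref{nu}. So $\kappa_a/\kappa_b$ is irrational almost everywhere in $\mathcal S$. By Proposition~\ref{criterion} and scaling, it remains to find a good arc for almost all masses in $\mathcal S$.

\subsection{Orbits through the Lagrange rest points}

The analytic curve $\varepsilon\mapsto(2\beta_1,2\beta_2)$ lies in no line, so almost all of its points are Diophantine \cite{KM}. For such masses $1,\beta_1,\beta_2$ are rationally independent, and the eigenvalues at $V_-$ are nonresonant and Diophantine. Put $\rho=\beta_2/\beta_1>1$.

Near $V_-$ we rescale time so that $(\log r)'=-1$. Siegel's linearization theorem \cite{Arnold} then gives analytic coordinates on $M$ with
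\[
\xi_i'=\lambda_i\xi_i,\qquad y_i'=-\beta_iy_i\qquad(i=1,2).
\]
We transport these coordinates to the other vertices by the sign changes. We transport them to the points $V_+$ by $R$, and there write them as $(\bar\xi,\bar y)$.

The flow multiplies $\alpha$ by $e^{\tau/2}$. Comparing weights gives $\alpha=\sum c_i\xi_i\,dy_i$ along $y=0$, and $c_i\ne0$ because $\alpha$ does not vanish on $\Sigma$. After rescaling the $y_i$, the form $\alpha$ is a positive multiple of $\xi\cdot dy$ along $y=0$, and of $-\bar\xi\cdot d\bar y$ along $\bar y=0$. Using the flow, we identify a neighbourhood of $\ell_V^-$ in $\Sigma$ with the section $|\xi|=1$, and similarly for $\ell_V^+$.

A \emph{short connection} is an orbit from some $E_-$ to $V_-$. Its type is that of $E$. It meets the section $|y|=1$ at a point $(0,Y(0))$, where $Y(z)$ parametrizes the unit circle. There $W^u(E_-)$ has an analytic equation $g(\xi,z)=0$. We call the connection \emph{crossing} if $g(0,z)$ has a zero of odd order at $z=0$. Its \emph{side} is the sign of $Y_1(0)$, and we put
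\[
C=Y_2(0)/|Y_1(0)|^\rho .
\]
The side and $C$ determine the orbit. Near $\ell_V^-$, the connection contributes to $W^u(E_-)$ the surface
\begin{equation}\label{sheet}
y=e^{-\beta\tau}Y(z),\qquad g(e^{-\lambda\tau}\xi,z)=0,\qquad |\xi|=1,\quad\tau\gg0,
\end{equation}
where the exponentials act diagonally. On this surface $\vartheta_a=-\tau+\varphi(e^{-\lambda\tau}\xi,z)$, with $\varphi$ analytic.

A \emph{pass} is an orbit from $V_-$ to some $\bar V_+$, that is, a point of $\ell_V^-\cap\ell_{\bar V}^+$. We write $\xi$ and $\bar\xi$ for its coordinates at the two ends.

\begin{lemma}\label{generic}
For almost all masses the following hold.
\begin{enumerate}
\item[(a)] There are finitely many passes. Each is collisionless and has $\xi_1\xi_2\bar\xi_1\bar\xi_2\neq0$.
\item[(b)] There are finitely many short connections. Each has $Y_1(0)\ne0$, and also $Y_2(0)\ne0$ unless its type is the heaviest body.
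\item[(c)] Each type has a collisionless crossing short connection.
\item[(d)] Some two crossing short connections have different types, the same side, and different values of $C^2$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app}. From now on we fix such masses in $\mathcal S$, and a vertex $V$.

Let $x$ be an angle on $|\xi|=1$ that vanishes at a given pass. Then $\bar y(x,0)=\eta x^n+O(x^{n+1})$ with $\eta\ne0$. We call $n$ the \emph{order} of the pass. Since $\alpha$ vanishes on $\ell_V^-$, we have $\bar\xi\cdot\eta=0$, and so $\eta_2\neq0$ by (a). Comparing the two expressions for $\alpha$ gives, for some $\Lambda>0$,
\begin{equation}\label{transition}
\begin{aligned}
\bar y_2&=\eta_2x^n+O(|x|^{n+1}+|y|),\\
\bar\xi\cdot\bar y&=-\Lambda\,\xi\cdot y+O(|x|^{n+1}+|x||y|+|y|^2).
\end{aligned}
\end{equation}
We call the pass \emph{direct} if $\xi_1\bar\xi_1<0$, and \emph{reversing} otherwise.

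\subsection{A linking argument}

Each Euler point $E$ lies between two octants. Its \emph{edge} is a path that joins their vertices and meets the coordinate circles only at $E$, transversally.

On a level of $v$ close to $\pm v_L$, the circle $\ell_V^\pm$ flows to a small loop on which $s$ goes once around $V$ and $p$ turns once. So it is isotopic to a fibre of $\Sigma$, and we orient it as a fibre. Linking numbers in $\Sigma\cong\mathbb{RP}^3$ lie in $\frac12\mathbb Z$. For two noncontractible loops they lie in $\frac12+\mathbb Z$.

The next lemma holds for all masses.

\begin{lemma}\label{winding}
Let $\gamma$ be a loop in $M\cap\{v\ge0\}$ that avoids every $W^s(V_+)$, and let $c(\gamma,E)$ be its intersection number modulo 2 with $W^s(E_+)$. After a long time, the image of $\gamma$ projects to a loop in $S$ that meets the edge of $E$ exactly $c(\gamma,E)$ times modulo 2. If $\gamma\subset\Sigma$ and the edge joins $V'$ to $V''$, then
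\[
c(\gamma,E)\equiv\lk(\gamma,\ell_{V'}^+)-\lk(\gamma,\ell_{V''}^+)\pmod2 .
\]
\end{lemma}

\begin{proof}
By (F1), we may perturb $\gamma$ so that it meets the hypersurfaces $W^s(\bar E_+)$ transversally in finitely many points. Away from these points $v\to\infty$ uniformly, and the projection leaves the edge for good.

By the inclination lemma, a short arc through a point of $W^s(\bar E_+)$ is stretched along $W^u(\bar E_+)$. That curve is collinear, and it lies over no Euler point except at $\bar E_+$ itself. So the arc crosses the edge once if $\bar E=E$, and otherwise not at all. This proves the first statement.

For the second, flow $\gamma$ to a level just below $v_L$. Its orbits stay away from $V'_+$ and $V''_+$, so the two small loops can be moved to the fibres over $V'$ and $V''$ without meeting it. The difference of the linking numbers with these fibres is the intersection number of the projected loop with the edge. This number does not change afterwards, because the projection never again meets a vertex.
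\end{proof}

\begin{proposition}\label{alternative}
At least one of the following holds.
\begin{enumerate}
\item[(i)] The circle $\ell_V^-$ has an isolated intersection of odd order with some $W^s(\bar E_+)$.
\item[(ii)] There is a direct pass of odd order.
\item[(iii)] There is a reversing pass of odd order, and both sides carry crossing short connections.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that none holds, and put $\ell=\ell_V^-$. Let $J$ be the symmetry induced by the antipodal map of $S$, and put $\tilde R=RJ$. Then $R\ell=\ell_V^+$ and $\tilde R\ell=\ell_{-V}^+$. The map $R$ preserves the orientation of fibres and $\tilde R$ reverses it. Both reverse the sign of $\alpha$.

\emph{Step 1: a perturbation with even intersection numbers.} Near a pass, the hypersurfaces $W^s(\bar E_+)$ lie in the $R$-images of the surfaces \eqref{sheet}. These lie in thin wedges $|z|\le z_0$, on which $\bar y_2=o(\bar y_1)$ by (b). A path through a wedge, from wall to wall, has odd intersection number exactly when the short connection is crossing.

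Since $\eta_2\ne0$, the circle $\ell$ avoids the wedges near the pass. By analyticity and (F1), its other intersections with these hypersurfaces are finite in number, and they have even order. The only exception is that $\ell$ may lie entirely in one hypersurface. In that case there are no passes, and its intersection number is zero because the hypersurface is two-sided.

Near each pass, displace $\ell$ by $\delta X$, where $\delta>0$ is small and $\alpha(X)=\chi=\pm1$. Call the resulting loop $\gamma$. Wherever $\gamma$ meets a wedge or the axis $\bar y=0$, we have $x^n=O(\delta)$. There $\bar\xi\cdot\bar y$ is of size $\delta$ and has the sign $-\chi$. So $\gamma$ avoids the axis, and it enters only the wedges with $\operatorname{sign}\bar y_1=-\chi\operatorname{sign}\bar\xi_1$.

At a pass of even order take $\chi=1$. Then $\bar y_2$ has the same sign before and after, so each wedge is traversed an even number of times. A pass of odd order is reversing, and then one side carries no crossing connection. Choose $\chi$ so that $\gamma$ uses that side. In all cases $c(\gamma,\bar E)=0$ for every $\bar E$. Joining $V$ to $-V$ by edges, Lemma~\ref{winding} gives
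\begin{equation}\label{lk1}
\lk(\gamma,R\ell)\equiv-\lk(\gamma,\tilde R\ell)\pmod 2,
\end{equation}
where the images carry the orientation of $\ell$.

\emph{Step 2: replacing $\ell$ by $\gamma$ in \eqref{lk1}.} The map $R$ permutes the passes ending at $V_+$. It preserves their order and exchanges $\xi$ with $\bar\xi$. For a reversing pass, $\xi_1$ and $\bar\xi_1$ have the same sign. So corresponding passes have the same $\chi$.

Near a pass, therefore, $\gamma$ and $R\gamma$ are displaced in directions on which $\alpha$ has opposite signs. Move $R\ell$ to $R\gamma$ by increasing its displacement from $0$ to $\delta$. At an intersection with $\gamma$ we would again have $x^n=O(\delta)$. But then the two values of $\bar\xi\cdot\bar y$ differ by an amount of size $\delta$, so no intersection occurs. Hence $\lk(\gamma,R\ell)=\lk(\gamma,R\gamma)$. The same argument applies to $\tilde R$.

\emph{Step 3: parity.} In $\Sigma\cong SO(3)$, the maps $R$ and $\tilde R$ are right multiplications by $\operatorname{diag}(1,-1,-1)$ and $\operatorname{diag}(-1,1,-1)$. Join them by a path $R_t$ of half-turns. Each $R_t$ is an involution without fixed points, so the points of $\gamma\cap R_t\gamma$ come in pairs. After a generic perturbation of $\gamma$, the linking number thus changes only by even amounts along the path. So $\lk(\gamma,R\gamma)\equiv\lk(\gamma,\tilde R\gamma)\pmod2$.

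Together with \eqref{lk1} and Step 2, this makes $\lk(\gamma,R\gamma)$ an integer. But both loops are noncontractible, a contradiction.
\end{proof}

\subsection{Construction of a good arc}

\begin{lemma}\label{thin}
Let $\mathcal C\subset M$ be the cylinder over a collision point, restricted to $v>-v_L$. Then $\mathcal C\cap W^s(E_+)$ has no interior in $\mathcal C$.
\end{lemma}

\begin{proof}
On $\mathcal C$ we have $\alpha=-2\,dv$. By (F2), $v$ is constant on any arc in $\mathcal C\cap W^s(V_+)$. The two analytic circles cut out by $\mathcal C$ and $W^s(V_+)$ on that level would then coincide. This is impossible, since the first contains collinear states.

So the analytic sets $\mathcal C\cap W^s(V_+)$ are discrete, and their complement in $\mathcal C$ is connected. By (F1), $\mathcal C\cap W^s(E_+)$ is a closed analytic subset of this complement. It omits all points with large $v$, so it has no interior.
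\end{proof}

The flow is transverse to $\mathcal C$. So in a section, near a given orbit, the orbits of $W^s(E_+)$ with a collision in $v>-v_L$ lie on an analytic curve. By reversal the same holds for $W^u(E_-)$ and $v<v_L$. By Puiseux's theorem, such a curve cannot contain points on which two coordinates tend to zero with $|y_2|\asymp|y_1|^\theta$, where $\theta$ is irrational.

We also use the o-minimality of $\mathbb R_{\mathrm{an},\exp}$ \cite{DM}. Suppose that, for every large $\tau$, the equations for the intersection of \eqref{sheet} with $W^s(\bar E_+)$ have finitely many solutions in a box, with total degree $\pm1$. Then these solutions form finitely many analytic branches, and one of them has odd local degree. Along it the two surfaces cross. For large $\tau$, either all or none of its orbits have collisions.

\begin{proof}[Proof of Theorem~\ref{main}]
We find a good arc in each case of Proposition~\ref{alternative}.

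\emph{Case (i).} Let $\bar E$ have type $b$, and let $F(x,y)=0$ be an equation of $W^s(\bar E_+)$ at the intersection, which we place at $x=0$. Choose a type $a\neq b$ that is not the heaviest body. By (b) and (c), it has a collisionless crossing short connection with $Y_1(0)Y_2(0)\ne0$.

For large $\tau$, consider $F=0$ together with \eqref{sheet} on a small square in $(x,z)$. The functions $F$ and $g$ each have opposite signs on a pair of opposite sides, so the degree is $\pm1$. All solutions, including the complex ones, tend to $(0,0)$, so they are finite in number. This gives a crossing arc.

Along it $\Psi=-\tau+O(1)$ is not constant. A collision could occur only near one of the finitely many collisions of the orbit $x=0$, $y=0$. Since $|y_2|\asymp|y_1|^\rho$ on the arc, Lemma~\ref{thin} excludes this for large $\tau$. The arc is good.

\emph{Cases (ii) and (iii).} Fix the pass. Take two crossing short connections of types $a\ne b$, and mark the data of the second with bars. Suppose that their sides agree if the pass is direct, and differ if it is reversing. Then there is a real $u_0$ with
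\begin{equation}\label{first}
\Lambda\xi_1Y_1(0)+\bar\xi_1\bar Y_1(0)e^{-\beta_1u_0}=0 .
\end{equation}
We intersect the surface \eqref{sheet} of the first connection with the $R$-image of that of the second, whose time parameter we write as $\tau+u$. Put $\zeta_0=e^{-\tau/2}$ and $\zeta_i=e^{-\beta_i\tau}$, so that $e^{-\lambda_i\tau}=\zeta_0\zeta_i$. Write $|\zeta|=|\zeta_1|+|\zeta_2|$. The unknowns are $(x,z,\bar z,u)$. By \eqref{transition}, the equations are $g=\bar g=0$ and
\begin{align}
\eta_2x^n&=O(|x|^{n+1}+|\zeta|),\label{e2}\\
\sum_{i=1}^2\zeta_i\bigl(\Lambda\xi_iY_i(z)+\bar\xi_i\bar Y_i(\bar z)e^{-\beta_iu}\bigr)&=O(|x|^{n+1}+|x||\zeta|+|\zeta|^2).\label{e0}
\end{align}
All four are analytic in the unknowns and in $(\zeta_0,\zeta_1,\zeta_2)$.

Consider the box $|x|\le K_0\zeta_1^{1/n}$, $|z|,|\bar z|\le z_0$, $|u-u_0|\le1$, with $K_0$ large and $z_0$ small. For large $\tau$, each equation has opposite signs on one pair of opposite faces. Here we use that $n$ is odd, that both connections are crossing, and that $\zeta_2=o(\zeta_1)$. All solutions, including the complex ones, tend to $(0,0,0,u_0)$. So we again obtain a crossing arc.

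This arc is collisionless for large $\tau$. The pass has no collision, by (a). Near the first short connection, the two components of $e^{-\lambda\tau}\xi$ decay at rates with the irrational ratio $\lambda_2/\lambda_1$, since $\xi_1\xi_2\ne0$. So Lemma~\ref{thin} excludes collisions there. The same holds at the other end.

Suppose that $\Psi$ is constant on the arc. We have $\Psi=u+\varphi-\bar\varphi+\psi(x,y)$, where the analytic function $\psi$ is the change of $\log r$ between the two sections. Add the equation $\Psi=\text{const}$ to the system. At $\zeta_0=\zeta_1=\zeta_2=0$, the equations other than \eqref{e0} have $(0,0,0,u_0)$ as an isolated complex solution. By the finite mapping theorem, the complex parameters for which all five equations have a nearby solution form an analytic germ.

This germ contains the curve $(e^{-\tau/2},e^{-\beta_1\tau},e^{-\beta_2\tau})$. Distinct monomials decay at distinct rates along this curve, so no nonzero convergent series vanishes on it. The germ is therefore a full neighbourhood of the origin.

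Now take $\zeta_0=\zeta_1=0$ and let $\zeta_2\to0$. Then $z=\bar z=0$, $x=O(|\zeta_2|^{1/n})$ and $u\to u_0$. Equation \eqref{e0} gives
\[
\Lambda\xi_2Y_2(0)+\bar\xi_2\bar Y_2(0)e^{-\beta_2u_0}=0 .
\]
Combined with \eqref{first}, this says that
\begin{equation}\label{K}
\bar C=KC,\qquad K=-\frac{\Lambda\xi_2/\bar\xi_2}{|\Lambda\xi_1/\bar\xi_1|^{\rho}} .
\end{equation}
The number $K$ depends only on the pass. So the arc is good unless \eqref{K} holds.

In case (ii), use the two connections of (d), in both orders. If \eqref{K} held both times, their values of $C^2$ would be equal, contrary to (d).

In case (iii), both sides and all three types carry crossing connections. So we can choose three of them, of different types, with one on one side and two on the other. Use the single one as the first connection, and each of the others as the second. If \eqref{K} held both times, two different orbits would have the same side and the same $C$, which is impossible.

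Thus a good arc exists in every case.
\end{proof}

\section{Conclusions}

The free-fall three-body problem has infinitely many collisionless periodic orbits for an open set of masses that is dense and of full measure wherever Euler's three configurations spiral. This includes the region in which each body has less than $6/7$ of the total mass. For these masses, infinitely many orbits lie below a fixed bound on $T^*$, and $T^*$ divided by the number of syzygies can be arbitrarily small. A generalized Kepler's third law can therefore describe samples of computed orbits, but it cannot hold uniformly for orbits that pass close to triple collision.

The expectation of Li and Liao for arbitrary masses is not fully settled. We do not treat masses for which one Euler configuration fails to spiral, which requires one body to have more than $6/7$ of the mass. Nor do we identify the closed exceptional set of measure zero. The six mass triples of \cite{LL}, equal masses among them, lie in the closure of our open set, but we have not shown that they belong to it.

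\appendix
\section{The generic properties of the connections}\label{app}

We prove Lemma~\ref{generic}. The masses range over the whole open simplex, and spiralling is not needed.

\subsection{Persistent passes are collisionless}

The comparison with the Kepler action used here goes back to Gordon \cite{Gordon}.

\begin{lemma}\label{persistent}
A pass that belongs to an analytic family of passes over an open set of masses has no collision.
\end{lemma}

\begin{proof}
Multiplying all $\mu_i$ by a constant does not change the motions, and the ratios of the $\mu_i$ determine the masses. So we may vary the three $\mu_i$ freely.

Near the equilateral ray, the zero-energy motions in $W^s(V_+)$ form a graph over the reduced configurations. By (F2) and \eqref{alpha}, their momentum is $d\Phi$, where $\Phi=2\sqrt r\,v$ is analytic and homogeneous of degree $\frac12$. On the ray itself, each side is a radial Kepler parabola. Hence $\Phi-2\sqrt2\sum\mu_i\sqrt{r_i}$ vanishes there together with its differential, for all $\mu$.

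Along the pass, the shape approaches the ray like $r^{-\lambda_1}$. At both ends, therefore,
\[
\partial_{\mu_i}\Phi=2\sqrt{2r_i}+O(r^{1/2-2\lambda_1})=2\sqrt{2r_i}+o(1).
\]

By \eqref{alpha}, the integral of the Liouville form between distant times $t_-<0<t_+$ equals $\Phi(q(t_-))+\Phi(q(t_+))$. We differentiate this identity along the family. The first variation of the integral at zero energy is $\int L_i\,dt$ plus endpoint terms. This formula is valid through collisions, because it holds for the analytic regularized Hamiltonian, in coordinates independent of the masses. The endpoint terms cancel those containing $d\Phi$, and we obtain
\[
\int_{t_-}^{t_+}L_i\,dt=2\sqrt{2r_i(t_-)}+2\sqrt{2r_i(t_+)}+o(1).
\]

On the other hand,
\[
L_i-\Bigl|\frac{d}{dt}2\sqrt{2r_i}\Bigr|=\tfrac12\bigl(|\dot q_i|^2-\dot r_i^2\bigr)+\tfrac12\Bigl(|\dot r_i|-\sqrt{2/r_i}\Bigr)^2\ge0 .
\]
If $r_i$ vanishes at some time, the last two formulas force this difference to vanish identically. Then $q_i$ is a Kepler motion, and $Z=0$ by \eqref{sides}. A non-collinear triangle with $Z=0$ is equilateral. So the shape is eventually constant, which is impossible for a pass.
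\end{proof}

The passes, together with the masses, form an analytic set. Stratify it and apply Sard's theorem. For almost all masses, every pass then lies in an analytic family over an open set. By Lemma~\ref{persistent}, every pass is then collisionless.

\subsection{The axes}

If $m_j=m_k$, the isosceles subproblem has $\beta=\frac14(\sqrt{19-18m_i}-1)$ at $V_-$. This is $\beta_1$ when $m_i>1/3$, and $\beta_2$ when $m_i<1/3$. So the $\xi_1$- and $y_1$-axes are isosceles in the first case, and the $\xi_2$- and $y_2$-axes in the second.

An isosceles pass has a collision. Otherwise its base would be a positive concave function of time tending to infinity at both ends. An isosceles short connection has type $i$.

The $\xi_2$- and $y_2$-axes are strong unstable and stable manifolds. Their four half-axes depend analytically on the masses, on a connected cover of the simplex with the point of equal masses removed.

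For the other axes, define a \emph{band} by requiring that a given body be strictly the heaviest, and that $\varepsilon$ lie between consecutive values at which $\rho$ or $\lambda_2/\lambda_1$ is an integer. The bands cover almost all masses. Each is connected and meets the line on which the two lighter masses are equal. On a band, the $\xi_1$- and $y_1$-half-axes depend analytically on the masses, by Poincar\'e's linearization theorem with parameters.

The condition that a given $\xi$-half-axis be a pass is closed and analytic. If it holds on a set of positive measure, it holds on the whole cover or band. We then obtain an isosceles pass that persists over an open set of masses, contrary to Lemma~\ref{persistent}. So $\xi_1\xi_2\ne0$ for almost all masses, and $\bar\xi_1\bar\xi_2\ne0$ by reversal. In particular $\ell_V^-\ne\ell_{\bar V}^+$, so these analytic circles meet in finitely many points. This proves (a).

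By (F1) and reversal, the condition that a given $y$-half-axis be a short connection of type $a$ is also closed and analytic. For the $y_2$-axis, it fails at masses where that axis is isosceles about a body other than $a$. For the $y_1$-axis, it fails for the same reason in every band whose heaviest body is not $a$. So in both cases it holds only on a null set.

Now apply Lemma~\ref{winding} to a small loop in $W^u(V_+)$. Its projection winds once around $V$ and never meets a vertex afterwards, since $v>v_L$. So its intersection number with $W^s(E_+)$ is odd for the three Euler points adjacent to $V$, and even for the others. In particular the loop lies in none of these hypersurfaces, and by (F1) it meets each in finitely many points.

After reversal, this shows that for all masses there are finitely many short connections, and that the number of crossing ones of each type is odd. This completes (b).

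\subsection{Two parity counts}

Along an analytic arc $m(t)$ of masses, the short connections, or pairs of them, form an analytic set with finite fibres. Near any value of $t$ it consists of isolated points and of branches, each parametrized analytically by a small real $\theta$.

Consider a property definable in $\mathbb R_{\mathrm{an},\exp}$. Suppose that, on every branch, it holds for small $\theta>0$ exactly when it holds for small $\theta<0$. Then the number of points with this property has constant parity along the arc, outside a discrete set of $t$. Being crossing and having a collision are such properties, since they are decided by the vanishing of analytic functions of $\theta$. Also, by definability, a count that is odd on a set of masses of positive measure is odd on an open set.

\emph{Proof of (c).} At equal masses no short connection has a collision. To see this, use unit masses and consider the reversed connection. On it $\sqrt6<v<v_E$, where $v_E^2=5\sqrt2$, so the total increase of $v$ is less than $0.21$.

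At shape distance $d$ from a collision, one side is $\sqrt2\sin d$ and $\sum r_i^2=3$ when $r=1$. Hence $2U\ge\sqrt2/d+3.26$, and $2U-v^2\ge1/d$ for $d\le0.1$. By \eqref{mcg}, $v$ increases at the rate $\frac12\sqrt{2U-v^2}$ per unit of shape length. The Euler points have $d\ge\pi/6$. So on the way from a collision to an Euler point, $v$ would increase by at least $\sqrt{0.1}>0.3$, a contradiction.

By closedness, no short connection has a collision at nearby masses either. By the parity principle, the number of crossing connections of a given type with a collision is even for almost all masses. The total number of crossing ones is odd, which proves (c).

\emph{Proof of (d).} Call two crossing short connections a \emph{mirror pair} if they have the same side and opposite values of $C$. Suppose that (d) fails on a set of positive measure. There, any two crossing connections of different types on the same side form a mirror pair.

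Some side carries two types, say $a$ and $b$. That side then carries exactly two crossing connections. The other side carries the third type, so it has no mirror pair of types $a,b$. Thus there is exactly one mirror pair of types $a,b$. For some fixed $a,b$, this holds on an open set of masses.

Join this open set by an analytic arc to masses at which $a$ is the heaviest body, the other two masses are equal, and $\rho$ is not an integer. Choose the arc so that it avoids equal masses and $\rho$ is not constant on it. At its end, the map $y_2\mapsto-y_2$ is the symmetry that exchanges the two equal bodies, and it preserves type $a$. So there are no mirror pairs of types $a,b$ at or near the end.

It remains to check that the parity principle applies to mirror pairs. By the Poincar\'e--Dulac theorem with parameters \cite{Arnold}, the linearizing coordinate $y_1$ on $W^s(V_-)$ is analytic in $t$. The coordinate $y_2$ is meromorphic in $t$, with possible poles where $\rho$ is an integer. On a branch of pairs, represent the two orbits by points $y(\theta)$ and $\tilde y(\theta)$. The mirror condition is
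\[
y_1/\tilde y_1>0,\qquad y_2=-\tilde y_2\,(y_1/\tilde y_1)^{\rho}.
\]
Suppose that it holds for small $\theta>0$. Neither $y_2$ nor $\tilde y_2$ vanishes identically, because the two orbits are different. So $(y_1/\tilde y_1)^{\rho(\theta)}$ is meromorphic in $\theta$. Since $\rho$ is not constant, $y_1/\tilde y_1$ has neither a zero nor a pole at $\theta=0$. The condition therefore continues to small $\theta<0$.

The number of mirror pairs thus has constant parity along the arc. It is one at the start and zero near the end. This contradiction proves (d), and Lemma~\ref{generic}.

\end{document}
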